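\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Optimal Efficiency and a Protocol-Independent Quantum Signature in the Finite-Time Carnot Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carnot's bound depends on the bath temperatures and ignores the time spent in contact with each bath. For Ohmic baths we determine the optimal efficiency of a four-stroke quantum engine with given stroke durations. The upper bound holds for any working medium, driving protocol and coupling strength. It is approached by a weakly coupled particle in a driven harmonic trap. When successive cycles share no memory through the baths, the optimum is
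$1-T_c\coth(\pi T_c\tau_c/2)/[T_h\tanh(\pi T_h\tau_h/2)]$, where $\tau_h$ and $\tau_c$ are the contact times and $\hbar=k_B=1$. Interference between cycles raises the optimum to a strictly larger value, which is also obtained explicitly. As a result, no four-stroke engine has a cycle time below $0.992\,\hbar/k_BT_h$, and no memoryless engine has one below $1.461\,\hbar/k_BT_h$. Both constants are sharp. Monitoring the energy makes a weakly coupled harmonic cycle memoryless. There is therefore a range of cycle times in which a coherent harmonic cycle produces power while every monitored one is a dissipator, whatever its protocol.
\end{abstract}

\section{Introduction}

Carnot showed that the best efficiency of a heat engine is a property of the baths and not of the machine \cite{carnot}. An engine that draws heat $Q_h$ at temperature $T_h$, rejects heat at $T_c$ and delivers work $-W$ has efficiency $\eta=-W/Q_h\le\eta_C=1-T_c/T_h$. Finite-time thermodynamics asks how much of this efficiency is lost when the cycle has to be completed in a given time. Its answers usually contain properties of the machine, such as heat conductances or relaxation rates \cite{ca,sst}.

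In the quantum regime the answer may also depend on coherence. Dann and Kosloff \cite{dk} constructed three finite-time Carnot-analog cycles for a harmonic working medium (WM) weakly coupled to Ohmic baths. Their numerical solution shows that the two shortcut cycles become dissipators below a minimum cycle time. The third, Endo-global, cycle still produces power there, unless its energy is monitored. They identified this behaviour as a quantum signature. Since the comparison involves particular protocols, it leaves open whether a better monitored cycle could do equally well. It also leaves open whether coherent cycles have a minimum cycle time of their own.

In this paper we settle both questions by optimizing over all protocols. A bath that is accessible only part of the time is characterized by two temperatures, $T^-<T<T^+$. It supplies heat as if its temperature were at most $T^-$, and accepts heat as if it were at least $T^+$. The optimal efficiency is $1-T_c^+/T_h^-$. The two temperatures depend on whether different cycles can interfere, and this dependence gives a signature that no change of protocol can imitate.

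Previous bounds retain details of the machine. This applies to the power threshold for stochastic engines \cite{ulk}, tested in \cite{klatzow}, to the quantum power--efficiency relations \cite{tf,cp}, and to the efficiency bound derived from the Lieb--Robinson velocity \cite{st}. The time $\hbar/k_BT$ is known to limit thermalization to an unknown Hamiltonian \cite{abiuso}, and it appears in the cost of slow erasure in a resonant level \cite{rolandi}. An engine, however, has a known Hamiltonian and need not thermalize. Finite contact times and switching costs have been studied in specific engines \cite{wiedmann,gallock}, with a no-go theorem for single instantaneous contacts \cite{kollas}. Coherence between cycles was considered for the load of an engine in \cite{watanabe}.

The closest results come from quantum field theory. The temperature profile used below is the local temperature of a modular Hamiltonian. It is known for one interval in a thermal state \cite{by,ct}, and for several intervals in the vacuum, where it governs localized excitations of high energy \cite{ch,arias}. For one interval at $T=0$ our inequality is of the Bekenstein type \cite{bc,longo}, with the coefficient shown to be optimal for the vacuum modular energy in \cite{bw}. For several intervals the modular Hamiltonian is nonlocal. The main technical step here is a proof that the local temperature nevertheless bounds it at all energies. To our knowledge this step, the resulting efficiency bounds and the engines that approach them are new.

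Section \ref{sec:dyn} defines the cycles. Section \ref{sec:bound} gives the optimal efficiency and the minimum cycle times. Section \ref{sec:sig} derives the quantum signature, and Sec.~\ref{sec:disc} discusses the scope of the results. The longer derivations are in the appendices.

\section{Dynamics of the four-stroke cycle}
\label{sec:dyn}

We set $\hbar=k_B=1$ and take $0<T_c<T_h$. The WM has an arbitrary Hamiltonian $\hat H(t)$. It couples to bath $a=h,c$ through $-g_a(t)\hat x\hat B_a$, where $g_a$ is a real switching function and $\hat x$ is a WM operator. The usual counterterm acts on the WM alone. Each bath is bosonic and Ohmic, so its free force is Gaussian with
\begin{equation}
\langle\hat B(t)\hat B(t')\rangle=2\gamma\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,G(\nu)e^{-i\nu(t-t')},
\qquad G(\nu)=\frac{\nu}{1-e^{-\nu/T}}.
\label{eq:bath}
\end{equation}
The \emph{contact set} $A_a$ of a bath is a finite union of bounded open time intervals that contains the support of $g_a$. We make three assumptions.
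\begin{itemize}
\item[(i)] The baths start in equilibrium, uncorrelated with each other and with the WM.
\item[(ii)] The interaction-picture propagator is a unitary built from WM operators and from the $\hat B_a(t)$ with $t$ in the support of $g_a$. Precisely, its matrix elements between WM states belong to the von Neumann algebra generated by these forces.
\item[(iii)] The initial and final entropies of the WM are finite, and the energy exchanged with each bath has finite variance.
\end{itemize}
The heat $Q_a$ is the mean energy lost by bath $a$. The work therefore includes the cost of switching the couplings, which is not counted in \cite{dk}.

A cycle of period $\tau$ consists of a hot stroke of duration $\tau_h$, a cold stroke of duration $\tau_c$ and two adiabats, so that $\tau_h+\tau_c\le\tau$. Heat and work per cycle are averages over $N\to\infty$ cycles, during which the energy and entropy of the WM change by $o(N)$. Thus $-W=Q_h+Q_c$. The cycle is an \emph{engine} if $W<0$, and we call it a \emph{dissipator} otherwise. We distinguish two classes.
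\begin{itemize}
\item In a \emph{memoryless} cycle, assumption (i) holds afresh at the start of every contact. The WM may still carry coherence from stroke to stroke. This is the situation described by a product of independent stroke propagators, as used for all three cycles of \cite{dk}.
\item In a \emph{general} cycle the same two baths are used throughout, and (i) is assumed only at the start of the run. All correlations between the WM and the baths are kept.
\end{itemize}

\subsection{Harmonic working medium}

Let $\hat H=\hat p^2/2+\omega^2(t)\hat x^2/2$. Any smooth real $\omega^2(t)$ is allowed, as is customary for shortcuts to adiabaticity \cite{chen}. The free motion is $\hat x(t)=(u\hat a+\bar u\hat a^\dagger)/\sqrt2$, where $\hat a^\dagger\hat a$ is a Lewis--Riesenfeld invariant \cite{lr} and
\begin{equation}
u=\dot\theta^{-1/2}e^{-i\theta},\qquad
\omega^2=\dot\theta^2-\dot\theta^{1/2}\frac{d^2}{dt^2}\dot\theta^{-1/2}.
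\label{eq:u}
\end{equation}
Every smooth, positive, periodic $\dot\theta$ thus defines a protocol. We write $\varphi=\int_0^\tau\dot\theta\,dt$ for the phase gained per cycle.

For a single stroke put $f=gu$, $\hat B(f)=\int f\hat B\,dt$ and $\tilde f(\nu)=\int fe^{i\nu t}dt$. The first-order term of the propagator is $i[\hat a\hat B(f)+\hat a^\dagger\hat B(\bar f)]/\sqrt2$. Consider a state diagonal in $\hat a^\dagger\hat a$ with mean occupation $n$. To leading order in $\gamma$ the stroke gives
\begin{equation}
\Delta n=\gamma[(n+1)R_\up-nR_\dn],\qquad Q=\gamma[(n+1)E_\up-nE_\dn],
\label{eq:rates}
\end{equation}
where
\begin{equation}
R_{\dn,\up}=\int\frac{d\nu}{2\pi}\,G(\pm\nu)|\tilde f(\nu)|^2,\qquad
E_{\dn,\up}=\int\frac{d\nu}{2\pi}\,\nu\,G(\pm\nu)|\tilde f(\nu)|^2 .
\label{eq:RE}
\end{equation}
The upper sign refers to emission ($\dn$). No slowness of the driving is assumed.

Equations (\ref{eq:rates}) and (\ref{eq:RE}) describe the memoryless cycle. If the same baths are reused and the WM is left unobserved, the amplitudes of successive cycles add, and $\tilde f$ is multiplied by $\sum_je^{ij(\nu\tau-\varphi)}$. The rates per cycle then follow from the replacement
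\begin{equation}
\int\frac{d\nu}{2\pi}\;\longrightarrow\;\frac1\tau\sum_{\nu=(\varphi+2\pi k)/\tau,\ k\in\mathbb Z}.
\label{eq:floquet}
\end{equation}
Terms in $\hat a^2$ and $\hat a^{\dagger2}$ average out provided $\varphi\notin\pi\mathbb Z$. This is the standard Floquet weak-coupling limit \cite{kohler,fp}, and we call such a cycle \emph{phase-locked}. It belongs to the general class.

In both cases $R_\dn-R_\up=\int g^2dt>0$. Hence there is a unique attracting limit cycle, fixed by $\Delta n_h+\Delta n_c=0$. Below, \emph{weak coupling} always means leading order in $\gamma$ at fixed protocol.

\section{Finite-time Carnot bound}
\label{sec:bound}

For a bath at temperature $T$ with contact set $A$ and complement $A^c$, define
\begin{align}
T^+&=\inf_t\left[T+\frac{\pi T^2}{2}\int_{A^c}\frac{dt'}{\sinh^2\pi T(t-t')}\right],
\label{eq:Tplus}\\
T^-&=\sup_t\left[\frac{\pi T^2}{2}\int_{A}\frac{dt'}{\cosh^2\pi T(t-t')}\right].
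\label{eq:Tminus}
\end{align}
The interval $[T^-,T^+]$ contains $T$. It shrinks as $A$ grows and reduces to $T$ for permanent contact.

\medskip\noindent\textbf{Result 1 (Clausius inequality for finite contact).}
\emph{Under assumptions (i)--(iii), for any WM, protocol and coupling strength,}
\begin{equation}
\sum_a\frac{Q_a}{\Theta_a}\le\Delta S
\qquad\text{for all }\Theta_a\in[T_a^-,T_a^+],
\label{eq:clausius}
\end{equation}
\emph{where $\Delta S$ is the change in the von Neumann entropy of the WM.}
\medskip

The proof is given in Appendices \ref{ap:one} and \ref{ap:many}. The choice $\Theta_a=T_a$ is the ordinary second law.

For a single contact of duration $\tau_a$ the extrema lie at its centre, and
\begin{equation}
T_a^+=T_a\coth\frac{\pi T_a\tau_a}{2},\qquad T_a^-=T_a\tanh\frac{\pi T_a\tau_a}{2}.
\label{eq:single}
\end{equation}
For a contact repeated with period $\tau$ (Appendix \ref{ap:per}),
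\begin{equation}
\begin{aligned}
T_a^+&=\frac{T_a}{2}\sum_{j\in\mathbb Z}\left[\coth\pi T_a\left(j\tau+\tfrac{\tau_a}{2}\right)-\coth\pi T_a\left(j\tau-\tfrac{\tau_a}{2}\right)\right],\\
T_a^-&=\frac{T_a}{2}\sum_{j\in\mathbb Z}\left[\tanh\pi T_a\left(j\tau+\tfrac{\tau_a}{2}\right)-\tanh\pi T_a\left(j\tau-\tfrac{\tau_a}{2}\right)\right].
\end{aligned}
\label{eq:periodic}
\end{equation}
Let $\eta_M$ and $\eta_G$ denote $1-T_c^+/T_h^-$ evaluated with (\ref{eq:single}) and (\ref{eq:periodic}) respectively. In particular,
\begin{equation}
\eta_M=1-\frac{T_c\coth(\pi T_c\tau_c/2)}{T_h\tanh(\pi T_h\tau_h/2)}.
\label{eq:etaM}
\end{equation}

\medskip\noindent\textbf{Result 2 (optimal efficiency).}
\emph{Fix $T_h,T_c,\tau_h,\tau_c,\tau$. Let $\eta_*=\eta_M$ for memoryless cycles and $\eta_*=\eta_G$ for general cycles.}
\begin{itemize}
\item[(a)] \emph{If $\eta_*\le0$, every cycle of the class is a dissipator. If $\eta_*>0$, every engine of the class has $\eta\le\eta_*$.}
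\item[(b)] \emph{If $\eta_*>0$, the class contains weakly coupled harmonic engines with smooth protocols and efficiency arbitrarily close to $\eta_*$.}
\end{itemize}

To prove (a) for a memoryless cycle, apply (\ref{eq:clausius}) to each contact and add. For a general cycle, apply it once to a run of $N$ cycles. The contact set of the run is part of the infinite periodic set, so its interval $[T^-,T^+]$ contains the one given by (\ref{eq:periodic}). Dividing by $N$, we obtain in both cases
\begin{equation}
\frac{Q_h}{\Theta_h}+\frac{Q_c}{\Theta_c}\le0 .
\label{eq:cyclic}
\end{equation}
If $T_h^-\le T_c^+$, the two intervals overlap, and the choice $\Theta_h=\Theta_c$ gives $-W\le0$. Otherwise, the choice $\Theta_h=T_h^-$, $\Theta_c=T_c^+$ gives $-W\le\eta_*Q_h$.

Part (b) is proved in Appendix \ref{ap:opt}. During each open stroke of the optimal cycle, the phase velocity $\dot\theta$ is asymptotically proportional to the bracket in (\ref{eq:Tplus}). It is lowest at mid-stroke and rises as the coupling is turned off.

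\subsection{Performance of the optimal cycles}

By Result 2, a memoryless engine exists exactly when some $\Theta\in(T_c,T_h)$ satisfies
\[
\tau_h>\frac{2}{\pi T_h}\artanh\frac{\Theta}{T_h},\qquad
\tau_c>\frac{2}{\pi T_c}\artanh\frac{T_c}{\Theta}.
\]
The sum of the right-hand sides has derivative $\frac2\pi[(T_h^2-\Theta^2)^{-1}-(\Theta^2-T_c^2)^{-1}]$. It is therefore least at $\Theta_*=\sqrt{(T_h^2+T_c^2)/2}$. Memoryless engines of period $\tau$ exist if and only if $\tau>\tau_M$, where
\begin{equation}
\tau_M=\frac{2}{\pi T_h}\artanh\frac{\Theta_*}{T_h}+\frac{2}{\pi T_c}\artanh\frac{T_c}{\Theta_*}.
\label{eq:tauM}
\end{equation}
Since $T_c\coth(\pi T_c\tau_c/2)$ increases with $T_c$, this time is shortest for $T_c\to0$, where
\begin{equation}
T_h\tau_M\to\frac2\pi\left[\sqrt2+\ln(1+\sqrt2)\right]=1.461\ldots
\label{eq:146}
\end{equation}

For general cycles, Appendix \ref{ap:per} gives
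\begin{equation}
0\le T_c^+-\frac1\tau\cot\frac{\pi\tau_c}{2\tau}\le T_c,\qquad
T_h^-\le\frac{\pi T_h^2\tau_h}{2}\sum_{j\in\mathbb Z}\sech^2(\pi jT_h\tau).
\label{eq:est}
\end{equation}
The condition $\tau_c\le\tau-\tau_h$ implies $\cot(\pi\tau_c/2\tau)\ge\pi\tau_h/2\tau$. Hence
\begin{equation}
\eta_G\le1-\frac{1}{Y(T_h\tau)},\qquad Y(x)=x^2\sum_{j\in\mathbb Z}\sech^2(\pi jx).
\label{eq:Y}
\end{equation}
Equality is approached by taking $\tau_c=\tau-\tau_h$, then $T_c\to0$, then $\tau_h\to0$. The function $Y$ is increasing and equals one at $x_0=0.992\ldots$ Restoring units, every four-stroke engine obeys
\begin{equation}
\tau>x_0\,\frac{\hbar}{k_BT_h},
\label{eq:099}
\end{equation}
and $x_0$ cannot be replaced by a larger constant.

\section{Quantum signature: monitored and phase-locked cycles}
\label{sec:sig}

Following the test proposed in \cite{dk}, we observe the energy of the harmonic WM on the adiabats. A \emph{monitored} cycle contains at least one projective energy measurement per period, without feedback. The baths are not reset.

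Suppose first that the free evolution between two measurements squeezes the state. The measured value of $n+\frac12$ is then multiplied on average by a fixed factor larger than one in every period. Damping of order $\gamma$ cannot offset this growth, so there is no limit cycle at weak coupling and the device consumes work.

Otherwise we can choose $u$ so that $\hat a^\dagger\hat a$ is the measured quantity. The outcomes then record the cycle in which a quantum was exchanged. Amplitudes from different cycles belong to orthogonal states of the meter, so their probabilities add. The rates are those of Eq.~(\ref{eq:RE}), without the replacement (\ref{eq:floquet}). At weak coupling a monitored cycle is therefore memoryless.

The memoryless bound can also be checked directly on these rates. Put $\ell=\ln(R_\dn/R_\up)$. Inequality (\ref{eq:eeb}) below, applied to $\hat B(f)$ and $\hat B(\bar f)$ on a single interval, gives $E_\dn\ge\Theta\ell R_\dn$ and $E_\up\le\Theta\ell R_\up$. Since $\Delta n$ has the sign of $\ln(1+1/n)-\ell$,
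\[
Q/\Theta\le\ell\,\Delta n\le\ln(1+1/n)\,\Delta n .
\]
Adding the two strokes gives (\ref{eq:cyclic}) with the temperatures (\ref{eq:single}).

\medskip\noindent\textbf{Result 3 (protocol-independent signature).}
\emph{For a weakly coupled harmonic WM, the optimal efficiency is $\eta_M$ for monitored cycles and $\eta_G$ for phase-locked cycles, a non-positive value meaning that no engine exists. For all temperatures and stroke durations,}
\begin{equation}
\eta_M<\eta_G<\eta_C .
\label{eq:order}
\end{equation}
\emph{For every $T_c<T_h$ there is an interval of cycle times, ending at $\tau_M$, in which a phase-locked cycle is an engine and every monitored cycle is a dissipator. The latter statement covers all $\omega(t)$, all switching functions and all divisions of the period among the strokes.}
\medskip

The first statement follows from the argument above and Result 2(b). The $j=0$ terms of (\ref{eq:periodic}) reproduce (\ref{eq:single}). Every other term is negative in $T^+$ and positive in $T^-$, which gives $\eta_M<\eta_G$. The inequality $\eta_G<\eta_C$ holds because each bath is disconnected for part of the period.

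Now take $\tau=\tau_M$ with the durations that realize (\ref{eq:tauM}). There $\eta_M=0$, so $\eta_G>0$. By continuity, $\eta_G$ stays positive when all durations are slightly reduced. Result 2(b) supplies the phase-locked engine, while no monitored engine exists for $\tau\le\tau_M$.

\subsection{Comparison of the cycles}

Table \ref{tab} compares the two classes when the cold bath is very cold. By (\ref{eq:146}) and (\ref{eq:Y}), every cycle time with $x_0<T_h\tau\le1.461$ displays the signature once $T_c$ is small enough. The classes also differ at long cycle times. Equation (\ref{eq:etaM}) gives $1-\eta_M\ge2/(\pi T_h\tau)$, which is approached for $T_c\to0$ and $1/T_h\ll\tau_h\ll\tau$. The corresponding loss in (\ref{eq:Y}) is quadratic in $1/\tau$.

\begin{table}[ht]
\centering
\caption{Optimal performance for $T_c\to0$.}
\label{tab}
\begin{tabular}{|l|c|c|}
\hline
 & Memoryless or monitored & General or phase-locked\\
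\hline
Minimum cycle time & $1.461/T_h$ & $0.992/T_h$\\
Least $1-\eta$ for $T_h\tau\gg1$ & $2/(\pi T_h\tau)$ & $1/(T_h\tau)^2$\\
\hline
\end{tabular}
\end{table}

The gap in efficiency can be large. For $\tau_c=\tau-\tau_h$, Eqs.~(\ref{eq:periodic}) and (\ref{eq:est}) give
\begin{equation}
\eta_G\ge1-\frac{T_c+\tau^{-1}\tan(\pi\tau_h/2\tau)}{T_h\tanh(\pi T_h\tau_h/2)}.
\label{eq:lower}
\end{equation}
Take $T_c=T_h/20$ and $\tau=1.46/T_h$. No monitored cycle of this period produces work, whereas (\ref{eq:lower}) with $\tau_h=0.2/T_h$ gives $\eta_G>0.34$.

At fixed stroke durations the gap can approach its largest possible value. Let $T_h\tau=x$, $T_h\tau_h=4/(\pi^2x)$ and $T_c=T_h/x^2$, with $x$ large. The temperatures (\ref{eq:single}) satisfy $T_h^-<2/(\pi\tau)<T_c^+$, so all monitored cycles with this timing are dissipators. Equation (\ref{eq:lower}) gives $\eta_G=1-O(1/x)$.

\section{Discussion}
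\label{sec:disc}

We have found the optimal efficiency of a four-stroke engine between Ohmic baths as a function of the temperatures and the timing. Like Carnot's bound, it contains no property of the working medium. The durations enter through the combinations $k_BT\tau/\hbar$. As $\hbar\to0$ both minimum cycle times vanish and $\eta_M,\eta_G\to\eta_C$. The thresholds and their sensitivity to observation are thus quantum effects. They are restrictions on quantum engines and do not imply an advantage over classical ones.

The analysis also identifies which coherence matters. Coherence stored in the reduced state of the WM is allowed in a memoryless cycle, so it cannot raise the efficiency above $\eta_M$. The protocols of Appendix \ref{ap:opt} approach $\eta_M$ without such coherence between the open strokes. For the temperatures of \cite{dk}, $T_h=8$ and $T_c=5$, Eq.~(\ref{eq:tauM}) gives $\tau_M\approx0.22$ in atomic units. The transition reported there near $\tau=30$ is therefore a property of the chosen protocols. To exceed $\eta_M$, the joint state of the WM and the baths must keep a memory of earlier cycles.

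The results have three limitations. First, the baths are strictly Ohmic. Assumption (ii) also admits couplings that are nonlinear in $\hat B$ or involve its time derivatives, but we make no claim for driving that probes a spectral cutoff. Second, Results 1 and 2(a) hold at any coupling strength, whereas the optimal engines and the effect of monitoring are treated at weak coupling. Third, we have optimized efficiency and not power. Each engine constructed below has positive power. Approaching the optimum, however, requires increasing trap frequencies, and at fixed peak coupling the power falls exponentially with them. The largest power available between the two thresholds remains open.

\appendix

\section{Energy and entropy of a single quantum}
\label{ap:one}

Fix one bath, with $\beta=1/T$ and contact set $A$. Let $V$ be a finite-dimensional space of smooth complex functions compactly supported in $A$. The forms $R_\dn$ and $R_\up$ of Eq.~(\ref{eq:RE}) are positive definite on $V$. There is therefore a basis $f_k$ such that, for $f=\sum_kc_kf_k$,
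\begin{equation}
R_\dn(f)=\sum_k|c_k|^2,\qquad R_\up(f)=\sum_ke^{-\kappa_k}|c_k|^2,
\label{eq:basis}
\end{equation}
with real $\kappa_k$. We prove that
\begin{equation}
E_\dn(f)\ge\Theta\sum_k\kappa_k|c_k|^2\qquad\text{for }T^-\le\Theta\le T^+ .
\label{eq:one}
\end{equation}
By continuity we may assume $T^-<\Theta<T^+$. The method is to express $R_\dn$ and $R_\up$ through holomorphic functions on two strips of complex time, and to interpolate between the strips.

We use the Ohsawa--Takegoshi extension theorem with its optimal constant \cite{blocki,gz}, in the following form.

\emph{Let $\mathbb D\subset\mathbb C$ be a disc with centre $\lambda_0$ and radius $r$. Let $\mathcal D\subset\mathbb D\times\mathbb C$ be a pseudoconvex open set, with fibre $\mathcal D_0$ over $\lambda_0$. Every square-integrable holomorphic function $\phi$ on $\mathcal D_0$ has a holomorphic extension $\Psi$ to $\mathcal D$ with $\int_{\mathcal D}|\Psi|^2\le\pi r^2\int_{\mathcal D_0}|\phi|^2$.}

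\paragraph{Step 1: a family of domains.}
Let $\Sigma=\{0<\Im z<\beta/2\}$. The Poisson kernel of its lower edge is
\[
P(t,y)=\frac{T\sin2\pi Ty}{2(\sinh^2\pi Tt+\sin^2\pi Ty)},\qquad\int P\,dt=1-2Ty .
\]
On $\Sigma$ define the harmonic function
\begin{equation}
w(t+iy)=1-\int_AP(t-t',y)\,dt'=2Ty+\int_{A^c}P(t-t',y)\,dt'.
\label{eq:w}
\end{equation}
It takes values in $(0,1)$ and tends to zero on $A$. By odd reflection it extends harmonically to the open set $D=\Sigma\cup A\cup(\Sigma-i\beta/2)$. For $0\le s\le1$ put
\[
D_s=\{z\in D:\ -s<w(z)<1-s\}.
\]
Then $D_0=\Sigma$ and $D_1=\Sigma-i\beta/2$, while $A\subset D_s$ for $0<s<1$. We claim that for all sufficiently small $s>0$,
\begin{equation}
D_s\subset\Sigma-\frac{is}{2\Theta}.
\label{eq:incl}
\end{equation}

Near the upper edge, $P(t,\beta/2-y)\le T\tan(\pi Ty)\sech^2\pi Tt$. With (\ref{eq:Tminus}) this gives $1-w\le2T^-\tan(\pi Ty)/(\pi T)$ at height $\beta/2-y$. Since $T^-<\Theta$, we have $w\ge1-s$ whenever $y\le s/2\Theta$ and $s$ is small.

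Near the real axis, consider any sequence $t_n+iy_n$ with $y_n\downarrow0$. If $t_n$ converges, Fatou's lemma applied to the second form of (\ref{eq:w}) gives $\liminf w/2y_n\ge T^+$. If $|t_n|\to\infty$, then $w\to1$. Since $T^+>\Theta$, it follows that $w\ge s$ on the whole line $y=s/2\Theta$ for small $s$. The minimum principle extends this bound to all larger $y$. By reflection, $w\le-s$ for $y\le-s/2\Theta$. This proves (\ref{eq:incl}).

\paragraph{Step 2: the rates as dual norms.}
For an open set $O$ containing the support of $f$, define
\[
\mathcal N(f;O)=\sup\left\{\Big|\int\phi f\,dt\Big|^2:\ \phi\text{ holomorphic on }O,\ 2\iint_O|\phi|^2\le1\right\}.
\]
This quantity decreases when $O$ is enlarged. For $O=D_0$ and $O=D_1$ we use the same definition with the boundary values of $\phi$.

A square-integrable holomorphic function on $\Sigma-iy$ has the form $\phi(z)=\int\chi(\nu)e^{i\nu z}d\nu/2\pi$. Parseval's theorem gives
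\[
2\iint|\phi|^2=\int\frac{d\nu}{2\pi}\,\frac{e^{2\nu y}}{G(\nu)}|\chi|^2,\qquad
\int\phi f\,dt=\int\frac{d\nu}{2\pi}\,\chi\tilde f .
\]
By the Cauchy--Schwarz inequality and its equality case,
\begin{equation}
\mathcal N(f;\Sigma-iy)=\int\frac{d\nu}{2\pi}\,G(\nu)e^{-2\nu y}|\tilde f|^2,\qquad0\le y\le\beta/2 .
\label{eq:strip}
\end{equation}
Since $G(\nu)e^{-\beta\nu}=G(-\nu)$, we obtain $\mathcal N(f;D_0)=R_\dn(f)$ and $\mathcal N(f;D_1)=R_\up(f)$.

\paragraph{Step 3: semicontinuity.}
The map $(s,f)\mapsto\mathcal N(f;D_s)$ is finite and upper semicontinuous on $[0,1]\times V$. To see this, let $(s_n,f_n)\to(s,f)$, and let $\phi_n$ be admissible on $D_{s_n}$ and zero outside it. A subsequence converges weakly in $L^2$. Every compact subset of $D_s$ lies in $D_{s_n}$ for large $n$, so the limit is admissible on $D_s$.

If $s<1$, Stokes' theorem gives
\[
\int\phi_nf_n\,dt=2i\iint_{y>0}\phi_n\,\partial_{\bar z}[f_n(t)c(y)]\,dt\,dy
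\]
for large $n$. Here $c$ is a fixed smooth cutoff with $c(0)=1$ and sufficiently small support. The right-hand side is bounded and passes to the weak limit. For $s=1$ we use the half-plane $y<0$ instead.

\paragraph{Step 4: subharmonicity.}
Fix $s\in(0,1)$ and $f=\sum_kc_kf_k\ne0$. For $0\le\Re\lambda\le1$ set
\[
f^\lambda=\sum_kc_ke^{\kappa_k(\lambda-s)/2}f_k,\qquad v(\lambda)=\ln\mathcal N(f^\lambda;D_{\Re\lambda}).
\]
The functions $f^\lambda$ stay in a compact subset of $V$. By Step 3, $v$ is upper semicontinuous and bounded above. We show that it is subharmonic. This is a version of Berndtsson's theorem on Bergman kernels \cite{berndtsson}, and we follow the argument of Guan and Zhou \cite{gz}.

Take a disc $\mathbb D$ with centre $\lambda_0$ inside the strip $0<\Re\lambda<1$, and let
\[
\mathcal D=\{(\lambda,z)\in\mathbb D\times D:\ 0<w(z)+\Re\lambda<1\}.
\]
This set is cut out of a product of planar domains by a pluriharmonic function, so it is pseudoconvex. Its fibres are the sets $D_{\Re\lambda}$.

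Let $\phi$ be admissible on the central fibre and let $\Psi$ be its extension. The average of $m(\lambda)=2\iint|\Psi(\lambda,\cdot)|^2$ over $\mathbb D$ is at most one. The function $h(\lambda)=\int\Psi(\lambda,t)f^\lambda(t)\,dt$ is holomorphic and satisfies $|h|^2\le e^vm$. Denoting disc averages by a bar,
\[
\ln|h(\lambda_0)|^2\le\overline{\ln|h|^2}\le\bar v+\ln\bar m\le\bar v .
\]
The supremum over $\phi$ gives $v(\lambda_0)\le\bar v$, as required.

\paragraph{Step 5: conclusion.}
By (\ref{eq:basis}) and Step 2, $e^v=\sum_k|c_k|^2e^{-s\kappa_k}$ on both lines $\Re\lambda=0$ and $\Re\lambda=1$. The maximum principle for subharmonic functions bounded above on a strip gives the same upper bound at $\lambda=s$, where $f^\lambda=f$. With (\ref{eq:incl}) and (\ref{eq:strip}) we find, for small $s$,
\[
\int\frac{d\nu}{2\pi}\,G(\nu)e^{-s\nu/\Theta}|\tilde f|^2\le\mathcal N(f;D_s)\le\sum_k|c_k|^2e^{-s\kappa_k}.
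\]
The outer expressions agree at $s=0$. Comparing their derivatives there gives (\ref{eq:one}).

\section{Clausius inequality at arbitrary coupling}
\label{ap:many}

Represent the equilibrium state of the baths by the vacuum $\Omega$ of the thermofield Fock space. After a constant rescaling of $\hat B_a$, the vector $\hat B_a(f)\Omega$ is the one-particle state $\tilde f\in L^2(G_a\,d\nu/2\pi)$. The energy gained by bath $a$ is measured by the generator $L_a$ of its time translations. This operator is the second quantization of multiplication by $\nu$. Put $L=\sum_aL_a/\Theta_a$.

We first show that
\begin{equation}
\langle X\Omega,LX\Omega\rangle\ge\|X\Omega\|^2\ln\frac{\|X\Omega\|^2}{\|X^\dagger\Omega\|^2}
\label{eq:eeb}
\end{equation}
for operators $X$ localized in the contact sets. For $\Theta_a=T_a$ this is the energy--entropy balance that characterizes equilibrium \cite{br}.

\paragraph{Polynomials.}
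Let $X$ be a polynomial in finitely many $\hat B_a(f)$, with each $f$ smooth and compactly supported in $A_a$. For each bath choose the basis (\ref{eq:basis}) of the span of these functions, and expand $X$ in Wick monomials. Acting on $\Omega$, distinct monomials give orthogonal states with definite occupations $n_k$.

The adjoint monomials are built from the $\hat B_a(\bar f_k)$. By (\ref{eq:basis}), the vectors $\hat B_a(\bar f_k)\Omega$ are orthogonal with squared norms $e^{-\kappa_k}$. Therefore
\[
\|X^\dagger\Omega\|^2=\langle X\Omega,e^{-K}X\Omega\rangle,\qquad K=\sum_k\kappa_kn_k,
\]
where the sum includes all baths. Applying (\ref{eq:one}) to each particle gives $\langle X\Omega,LX\Omega\rangle\ge\langle X\Omega,KX\Omega\rangle$. Jensen's inequality then yields (\ref{eq:eeb}).

\paragraph{Bounded operators.}
Let $X$ belong to the algebra of assumption (ii), with $X\Omega$ in the domain of $L$. By Kaplansky's density theorem, $X$ is a strong-$*$ limit of linear combinations of Weyl operators. Expanding these in power series gives polynomials $X_m$ with $X_m\Omega\to X\Omega$ and $X_m^\dagger\Omega\to X^\dagger\Omega$.

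Define $X^\epsilon=\int\delta_\epsilon(s)e^{iLs}Xe^{-iLs}ds$, where $\delta_\epsilon$ is a smooth probability density supported in $(-\epsilon,\epsilon)$. For small $\epsilon$ these time translations keep all supports inside the contact sets. The operator $X_m^\epsilon$ is a limit of Riemann sums of polynomials, convergent on $\Omega$ in the graph norm of $L$. It therefore satisfies (\ref{eq:eeb}).

The operator $L\int\delta_\epsilon(s)e^{iLs}ds$ is bounded, so we may let $m\to\infty$. Finally, as $\epsilon\to0$, $X^\epsilon\Omega\to X\Omega$ in the graph norm and $X^{\epsilon\dagger}\Omega\to X^\dagger\Omega$. This proves (\ref{eq:eeb}) for $X$.

\paragraph{Entropy balance.}
The last step parallels the relative-entropy derivation of Landauer's principle \cite{rw}. Let $U$ be the propagator. Write the initial and final states of the WM as $\sum_ip_i|i\rangle\langle i|$ and $\sum_jq_j|j'\rangle\langle j'|$, in complete orthonormal bases. Put
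\[
X_{ji}=\langle j'|U|i\rangle,\qquad r_{ji}=\|X_{ji}\Omega\|^2,\qquad\tilde r_{ji}=\|X_{ji}^\dagger\Omega\|^2 .
\]
Unitarity gives $\sum_jr_{ji}=\sum_i\tilde r_{ji}=1$, and $q_j=\sum_ip_ir_{ji}$. By (iii), $X_{ji}\Omega$ lies in the domain of $L$ whenever $p_i>0$. Equation (\ref{eq:eeb}) now gives
\begin{align*}
-\sum_a\frac{Q_a}{\Theta_a}&=\sum_{ij}p_i\langle X_{ji}\Omega,LX_{ji}\Omega\rangle
\ge\sum_{ij}p_ir_{ji}\ln\frac{r_{ji}}{\tilde r_{ji}}\\
&=\sum_{ij}p_ir_{ji}\ln\frac{p_ir_{ji}}{q_j\tilde r_{ji}}-\Delta S\ \ge\ -\Delta S .
\end{align*}
The last sum is the relative entropy of two probability distributions and is non-negative. This proves Result 1.

\section{Periodic contact}
\label{ap:per}

Let $I=(-\tau_a/2,\tau_a/2)$ and $A=\bigcup_j(I+j\tau)$. Define $k(t)=\sum_j\sech^2\pi T(t-j\tau)$. Poisson summation gives
\begin{equation}
k(t)=\frac{2}{\pi x}\sum_{m\in\mathbb Z}\frac{\pi m/x}{\sinh(\pi m/x)}\,e^{2\pi imt/\tau},\qquad x=T\tau .
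\label{eq:poisson}
\end{equation}
The coefficients are positive, so $k$ is largest at $t=0$. Setting $t=0$ also shows that $Y(x)=x^2k(0)$ is increasing.

The function $k$ is elliptic with one double pole per cell. Its derivative therefore vanishes only at the three half-periods measured from the pole. On the real axis these are $t=0$ and $t=\tau/2$ modulo $\tau$. Hence $k(t)$ decreases strictly with the distance from $t$ to $\tau\mathbb Z$, and
\begin{equation}
k(t-t')>k(t+t')\qquad\text{for }0<t,t'<\tau/2 .
\label{eq:k}
\end{equation}

The bracket in (\ref{eq:Tminus}) is even and periodic. Its derivative is proportional to $k(t+\tau_a/2)-k(t-\tau_a/2)$, so by (\ref{eq:k}) it is largest at $t=0$. The bracket in (\ref{eq:Tplus}) is even and convex on $I$, and infinite outside $A$, so it is smallest at $t=0$. Evaluating both integrals there gives (\ref{eq:periodic}).

The estimate of $T^-$ in (\ref{eq:est}) follows from $k(t)\le k(0)$, and it becomes exact as $\tau_a\to0$. For $T^+$ we use
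\[
\frac1{2\pi}\int_{A^c}\frac{dt}{t^2}=\frac1\tau\cot\frac{\pi\tau_a}{2\tau},\qquad
\int_{-\infty}^{\infty}\left[\frac{1}{2\pi t^2}-\frac{\pi T^2}{2\sinh^2\pi Tt}\right]dt=T .
\]
The second integrand is positive. The difference $T^+-\tau^{-1}\cot(\pi\tau_a/2\tau)$ equals its integral over $A$, and so lies between $0$ and $T$.

\section{Construction of the optimal cycles}
\label{ap:opt}

Both classes are treated together. For the phase-locked cycle, $A$ is the periodic set of Appendix \ref{ap:per}, sums over $j$ are taken symmetrically, and integrals along horizontal lines run over one period. For the memoryless cycle, $A=I$, only $j=0$ is kept, and the integrals run over the whole line. We call the line $\Im z=-\beta/2$ the \emph{midline}.

\subsection{Open strokes}

Define
\[
\zeta(z)=\frac T2\int_I\coth\pi T(z-t')\,dt'.
\]
This function has period $i\beta$ and is holomorphic away from $I+i\beta\mathbb Z$. It tends exponentially to $\pm\zeta_\infty=\pm T\tau_a/2$ as $\Re z\to\pm\infty$. On the midline it is real with $|\zeta|<\zeta_\infty$. On the real axis outside $I$ it is real with $|\zeta|>\zeta_\infty$. On $I$,
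\[
\zeta(t\mp i0)=\xi(t)\pm\frac i2,\qquad
\xi(t)=\frac1{2\pi}\ln\frac{\sinh\pi T(\tau_a/2+t)}{\sinh\pi T(\tau_a/2-t)},
\]
where $\xi$ is odd and increasing. For $b>0$ and $\sigma\ge1$ put
\[
Z=\sum_j\zeta(z-j\tau),\qquad
\Phi=\sum_j\left[\zeta(z-j\tau)^2-\zeta_\infty^2\right],\qquad
F=e^{-ibZ-\sigma\Phi}.
\]
Differentiation shows that $Z'$ equals the bracket of (\ref{eq:Tplus}) on $A$ and the bracket of (\ref{eq:Tminus}) on the midline. It is negative on $A^c$. At the ends of $I$, $\Re\Phi$ diverges as the square of a logarithm. Thus $F$ and all its derivatives vanish there faster than any power.

We choose $f(t)=F(t-i0)-F(t+i0)$. This function is smooth and vanishes outside $A$. On $I$,
\begin{equation}
f=2e^{-\sigma\Re\Phi-ib\Re Z}\sinh\left(\frac b2-i\sigma\xi\right).
\label{eq:f}
\end{equation}
Both $\Re Z$ and $\xi$ increase, and the last factor circles the origin clockwise. Hence $\theta=-\arg f$ has $\dot\theta>0$, and $f=gu$ with $g=|f|\dot\theta^{1/2}$. In the periodic case $Z(z+\tau)=Z(z)+T\tau_a$, so the phase per cycle is $\varphi\equiv bT\tau_a\pmod{2\pi}$.

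\subsection{Rates}

The function $F$ is holomorphic for $-\beta<\Im z<0$, and $f$ is the difference of its values on the two edges of this strip. The Fourier components of $F'(t-iy)$ therefore have squared modulus $G(\nu)^2e^{-2\nu y}|\tilde f|^2$. Define
\[
M(y)=\int|F'(t-iy)|^2dt,\qquad J(y)=\int\Re(i\bar FF')(t-iy)\,dt .
\]
The identity $\nabla^2|F|^2=4|F'|^2$ gives $J'=-2M$. Parseval's theorem then yields, for both (\ref{eq:RE}) and (\ref{eq:floquet}),
\begin{align*}
R_\dn&=J(0)-J(\beta/2), & E_\dn&=M(0)-M(\beta/2),\\
R_\up&=J(\beta/2)-J(\beta), & E_\up&=M(\beta/2)-M(\beta).
\end{align*}

On these three lines $Z'$ is real and $iF'=(bZ'-i\sigma\Phi')F$. The factor $|e^{-ibZ}|^2$ equals $e^b$ on $A$ at $y=0$ and $e^{-b}$ on $A$ at $y=\beta$. It equals one on $A^c$ and on the midline. Let $C$ be the union of $A^c$ and the midline, and let $d\mu=e^{-2\sigma\Re\Phi}|Z'|\,dt$. As $b\to\infty$ at fixed $\sigma$,
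\begin{equation}
\begin{aligned}
R_\dn&=be^b\Big[\int_Id\mu+o(1)\Big], &\qquad E_\dn&=b^2e^b\Big[\int_IZ'\,d\mu+o(1)\Big],\\
R_\up&=b\Big[\int_Cd\mu+o(1)\Big], & E_\up&=b^2\Big[\int_CZ'\,d\mu+o(1)\Big].
\end{aligned}
\label{eq:asym}
\end{equation}
Denote the $\mu$-averages of $Z'$ over $I$ and $C$ by $T^+(\sigma)$ and $T^-(\sigma)$. As $\sigma\to\infty$, each average concentrates at the minimum of $\Re\Phi$, which we now locate.

On $I$, $\Re\Phi=\xi^2+\sum_{j\ne0}[\zeta(t-j\tau)^2-\zeta_\infty^2]$ up to a constant. The sum is even. It is also convex, because $|\zeta|$ is convex on each side of $I$. The unique minimum is therefore at $t=0$.

On $C$, $\Phi$ is positive on $A^c$ and negative on the midline, so the minimum lies on the midline. We use the identity
\[
\zeta(z)^2-\zeta_\infty^2=T\int_I\xi(t')\coth\pi T(z-t')\,dt'.
\]
It follows from Liouville's theorem. Both sides have period $i\beta$, vanish at infinity, jump by $2i\xi$ across $I$, and grow only as powers of a logarithm at its ends. Along the midline it gives
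\[
\frac{d\Phi}{dt}=\pi T^2\int_0^{\tau_a/2}\xi(t')\,[k(t-t')-k(t+t')]\,dt',
\]
which is positive for $0<t<\tau/2$ by (\ref{eq:k}). In the memoryless case $k=\sech^2\pi Tt$, and the derivative is positive for all $t>0$. Since $\Phi$ is even, its unique minimum is again at $t=0$.

The values of $Z'$ at these two minima are $T^+$ and $T^-$. Hence
\begin{equation}
T^\pm(\sigma)\to T^\pm\qquad\text{as }\sigma\to\infty .
\label{eq:sigma}
\end{equation}

\subsection{Closing the cycle}

Fix a large $\sigma$. For large $b$, construct the hot and cold strokes with
\[
b_h=b-\sqrt b+O(1),\qquad b_c=b+\sqrt b+O(1).
\]
Choose the bounded terms so that $b_aT_a\tau_a\equiv\pi/2\pmod{2\pi}$.

Multiply each $g_a$ by a smooth cutoff that vanishes near the ends of its stroke. The weights in (\ref{eq:RE}) grow at most as $\nu^2$, so all four rates are continuous in the norm $(\int|f|^2+|\dot f|^2)^{1/2}$. Since $f$ vanishes to all orders at the ends, the cutoff changes the rates arbitrarily little. For each $b$ we choose it so that (\ref{eq:asym}) is preserved.

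The supports of $g_h$ and $g_c$ are now separated. Extend $\dot\theta$ across the two gaps to a smooth, positive, periodic function with $\varphi\equiv\pi/2\pmod{2\pi}$. Take it constant on a short interval in each gap. On these intervals $\hat H=\dot\theta(\hat a^\dagger\hat a+\frac12)$, so the energy can be measured there without changing $n$. Equation (\ref{eq:u}) gives the trap protocol.

Set $n=e^{-b}$. By (\ref{eq:asym}), the ratio $nR_\dn/R_\up$ is of order $e^{-\sqrt b}$ in the hot stroke and of order $e^{\sqrt b}$ in the cold stroke. Equation (\ref{eq:rates}) then gives $\Delta n_h>0>\Delta n_c$ and
\[
\frac{Q_h}{\Delta n_h}=b\,[T_h^-(\sigma)+o(1)],\qquad
\frac{Q_c}{\Delta n_c}=b\,[T_c^+(\sigma)+o(1)].
\]
Multiplying $g_c$ by a constant leaves these ratios unchanged. We choose the constant so that $\Delta n_h+\Delta n_c=0$, which makes $n$ the occupation of the limit cycle. Then $Q_h>0$ and
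\[
\eta=1+\frac{Q_c}{Q_h}\;\longrightarrow\;1-\frac{T_c^+(\sigma)}{T_h^-(\sigma)}\qquad\text{as }b\to\infty .
\]
By (\ref{eq:sigma}) this limit is arbitrarily close to $\eta_*$ for large $\sigma$. If $\eta_*>0$, finite values of $\sigma$ and $b$ therefore give engines with efficiency as close to $\eta_*$ as desired. This proves Result 2(b).

\end{document}
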